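\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\blk}{\mathcal{B}}

\title{Light Euclidean Steiner Spanners from Thin Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Solomon \cite{LS20} proved that every planar point set of spread $\Delta$ has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-1}\log\Delta)$. We give a one-page proof of this theorem that relies on no earlier result. For each of $O(\eps^{-1/2})$ directions we take a quadtree whose cells are thin in the transverse direction, and use shifted cell centers as Steiner points. In $\R^d$ the same proof gives lightness $O(\eps^{-d/2}\log\Delta)$.

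We then give short proofs of the other two results of \cite{LS20}, a linear time construction and a bound in higher dimensions. Finally, using the classical existence of light $2$-spanners, we remove the dependence on the spread. The resulting lightness $O(\eps^{-d/2})$ matches the lower bound of Bhore and T\'oth in every fixed dimension.
\end{abstract}

\section{Introduction}

A \emph{Steiner $(1+\eps)$-spanner} of a finite set $P\subset\R^d$ is a graph with straight edges whose vertices include $P$, and which joins any two points $p,q\in P$ by a path of length at most $(1+\eps)|pq|$. Vertices outside $P$ are \emph{Steiner points}. The \emph{lightness} of the spanner is its total length divided by the length of a minimum spanning tree of $P$. The \emph{spread} $\Delta$ of $P$ is its diameter divided by the distance of its closest pair.

Without Steiner points, the best possible lightness is $\tilde\Theta(\eps^{-d})$ \cite{LS19}.\footnote{Throughout, $d\ge2$ is a constant and $0<\eps<1$. The notation $O(\cdot)$ hides factors depending only on $d$, and a tilde also hides powers of $\log(1/\eps)$. In asymptotic bounds, $\log z$ means $\max(1,\log_2z)$.} Le and Solomon \cite{LS20} showed that Steiner points reduce it to $O(\eps^{-1}\log\Delta)$ in the plane. Their proof turns the Steiner shallow-light trees of Solomon \cite{Sol15} into single-source spanners. It places these between bands of overlapping squares and proceeds by induction on the distance scale. Bhore and T\'oth obtained $O(\eps^{-1}\log n)$ for $n$ points from shallow-light trees and a subdivision into rectangles \cite{BT21}. They later reached the optimal $O(\eps^{-1})$ with generalized shallow-light trees and a modified window partition \cite{BT22}.

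For $d\ge3$, the bound of \cite{LS20} is $\tilde O(\eps^{-(d+1)/2}+\eps^{-2}\log\Delta)$, later improved to $\tilde O(\eps^{-(d+1)/2})$ \cite{LS23}. The lower bound is $\Omega(\eps^{-d/2})$ \cite{BT21,BT22}. Recent papers record this gap as open \cite{BKM26,FKT26}.

\subsection{Our Contribution}

Our main contribution is a short proof of the following theorem. The case $d=2$ is the main theorem of \cite{LS20}.

\begin{theorem}\label{thm:main}
Every finite set in $\R^d$ of spread $\Delta$ has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-d/2}\log\Delta)$. In the plane, the lightness is $O(\eps^{-1}\log\Delta)$.
\end{theorem}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}. It writes down one path for each pair of points and takes the union of these paths. It needs no shallow-light trees, no auxiliary spanner, no planar subdivision and no induction.

Truncating the paths gives the second theorem of \cite{LS20}, now in every dimension.

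\begin{theorem}\label{thm:fast}
For $n$ points in $\R^d$ of spread $\Delta=n^{O(1)}$, a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-d/2}\log\Delta)$ can be computed in time $\poly(1/\eps)\cdot n$.
\end{theorem}

\subsubsection*{Higher dimensions}

For $d\le4$, Theorem~\ref{thm:main} already implies the third theorem of \cite{LS20}. For general $d$ we need one more counting lemma, and again no outside result.

\begin{theorem}\label{thm:high}
Every finite set in $\R^d$ of spread $\Delta$ has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-(d+1)/2}\log(1/\eps)+\eps^{-2}\log\Delta)$.
\end{theorem}

Our last result has a longer proof, which uses the classical fact that Euclidean point sets have $2$-spanners of constant lightness. The first three theorems do not depend on it.

\begin{theorem}\label{thm:opt}
Every finite set in $\R^d$ has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-d/2})$.
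\end{theorem}

This bound is optimal. For $d=2$ it is due to Bhore and T\'oth \cite{BT22}; for $d\ge3$ it is new, as far as we know.

\paragraph{Related Work}
Treating each cone of directions of angle $\sqrt\eps$ separately is the idea behind the directional spanners of \cite{BT21}. It is combined with quadtrees and shallow-light trees in \cite{BT21b}. The closest construction to ours is that of Bhore et al.\ \cite{BKM26}, who apply a linear map for each direction, build a box decomposition, and route along edges nearly parallel to that direction. They bound the size of a noncrossing planar spanner rather than its weight. That nearly parallel edges lose only the square of the angle was observed in \cite{BE15}, and joining nearby quadtree cells of equal size is the usual route to well-separated pairs \cite{CK95}. Our Steiner points merge as they do in Solomon's trees \cite{Sol15}. What we add is that, for Theorem~\ref{thm:main}, one quadtree per direction serves all pairs at all scales, and its weight follows from counting cells. Ideas borrowed for the other theorems are credited where they are used.

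\subsection{Proof Overview}

\subsubsection{Proof of Theorem~\ref{thm:main}}
Consider the plane, and the pairs that are within angle $\sqrt\eps$ of vertical. Take a quadtree whose level-$i$ cells have height $2^i$ and width $\sqrt\eps\,2^i$. The path that climbs the tree through cell centers zigzags. However, if each center is raised by the height of its cell, then every edge points upward, within angle $O(\sqrt\eps)$ of vertical. We leave the lower point of a pair through raised centers and reach the upper point through lowered centers. This gives stretch $1+O(\eps)$.

Each nonempty level-$i$ cell pays for $O(1)$ edges of length $O(2^i)$, and the $\mst$ meets $O(w(\mst)/(\sqrt\eps\,2^i))$ such cells. So one level in one direction has lightness $O(\eps^{-1/2})$. There are $O(\log\Delta)$ levels and $O(\eps^{-1/2})$ directions.

\subsubsection{Proofs of Theorems~\ref{thm:high} and~\ref{thm:opt}}
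A cell that behaves like a piece of a curve has $O(2^k)$ nonempty descendants $k$ levels below it. We bound the surplus over this number, summed over all cells of all levels, by a telescoping sum. This takes the place of the charging cover tree of \cite{LS20} and gives Theorem~\ref{thm:high}. For Theorem~\ref{thm:opt}, we use only cells near the edges of a light $2$-spanner in the stretched coordinates. They carry a constant fraction of each path, and induction supplies the rest.

\section{Preliminaries}\label{sec:prelim}

Let $P$ have $n\ge2$ points, and let $W=w(\mst)$, where $w$ denotes total Euclidean length. Scale $P$ so that its closest pair is at distance $8$. Then $n\le W$, and the diameter is $8\Delta\le W$. It suffices to achieve stretch $1+O(\eps)$ for all sufficiently small $\eps$, since we can then divide $\eps$ by a constant. Put $\delta=\sqrt\eps$.

Fix a set $U$ of $O(\delta^{1-d})$ unit vectors such that every nonzero vector is within angle $\arctan\delta$ of one of them. For instance, normalize a grid of mesh $\Theta(\delta)$ on the surface of a cube. We call $(p,q)$ a \emph{$u$-pair} if $p,q\in P$ are distinct and $q-p$ is within this angle of $u\in U$.

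Given $u$, extend it to an orthonormal basis $e_1,\dots,e_{d-1},u$, and use the \emph{coordinates}
\[
x_j(v)=\langle v,e_j\rangle/\delta\quad(1\le j<d),\qquad t(v)=\langle v,u\rangle .
\]
The segment from $a$ to $b$ has \emph{height} $h=t(b-a)$ and \emph{width} $\omega=\max_j|x_j(b-a)|$. Its length is still the original Euclidean length, so for $h>0$,
\begin{equation}\label{eq:len}
|ab|\;\le\;\sqrt{h^2+d\eps\omega^2}\;\le\;h+d\eps\,\omega^2/h .
\end{equation}
A $u$-pair of height $T$ has width at most $T$, and $T\le|pq|\le\sqrt2\,T$.

A \emph{cell of level $i\in\mathbb Z$} is a half-open dyadic cube of side $2^i$ in these coordinates. It is \emph{nonempty} if it contains a point of $P$.

\section{Steiner Spanners for Bounded Spread}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u\in U$. For $p\in P$ and $i\ge0$, let $p_i$ be the center of the level-$i$ cell containing $p$, and put
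\[
p_i^+=p_i+2^iu,\qquad p_i^-=p_i-2^iu .
\]
A $u$-pair $(p,q)$ has height $T>4$, so there is an integer $m\ge0$ with $4\cdot2^m\le T<8\cdot2^m$. Define the path
\[
\pi(p,q)=\bigl(p,\;p_0^+,\;p_1^+,\;\dots,\;p_m^+,\;q_m^-,\;\dots,\;q_1^-,\;q_0^-,\;q\bigr).
\]
Let $G_u$ be the union of these paths over all $u$-pairs. The spanner is $G=\bigcup_{u\in U}G_u$.

\begin{claim}\label{clm:stretch}
The path $\pi(p,q)$ has length at most $(1+25d\eps)|pq|$.
\end{claim}
\begin{proof}
We check that each edge has positive height, and width at most five times its height.
\begin{itemize}
\item Each coordinate of $p_0-p$ is at most $1/2$ in absolute value. So $pp_0^+$ has height at least $1/2$ and width at most $1/2$. The edge $q_0^-q$ is symmetric.
\item Each coordinate of $p_{i+1}-p_i$ is $\pm2^{i-1}$. So $p_i^+p_{i+1}^+$ has height $2^i\pm2^{i-1}$ and width $2^{i-1}$. The edge $q_{i+1}^-q_i^-$ is symmetric.
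\item In each coordinate, $q_m-p_m$ differs from $q-p$ by at most $2^m\le T/4$. So $p_m^+q_m^-$ has height at least $T-3\cdot2^m\ge T/4$ and width at most $5T/4$.
\end{itemize}
By \eqref{eq:len}, each edge has length at most $1+25d\eps$ times its height. The heights add up to $T\le|pq|$.
\end{proof}

\begin{claim}\label{clm:cells}
The number $N_i$ of nonempty cells of level $i$ is $O(1+W/(\delta2^i))$.
\end{claim}
\begin{proof}
Walk around the $\mst$, and cut this walk of length $2W$ into $\lceil2W/(\delta2^i)\rceil$ pieces of length at most $\delta2^i$. Along one piece each coordinate varies by at most $2^i$, so the piece meets at most $2^d$ cells of level $i$.
\end{proof}

It remains to bound $w(G_u)$. The edges $pp_0^\pm$ number at most $2n$ and have length $O(1)$. Charge each edge $p_i^\pm p_{i+1}^\pm$ or $p_i^+q_i^-$ to the level-$i$ cell of $p$. This cell determines the two edges $p_i^\pm p_{i+1}^\pm$. It leaves $O(1)$ choices for $p_i^+q_i^-$, because all coordinates of $q_i-p_i$ are at most $9\cdot2^i$ in absolute value. Thus each nonempty level-$i$ cell is charged for $O(1)$ edges of length $O(2^i)$, and
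\begin{equation}\label{eq:weight}
w(G_u)=O\Bigl(n+\sum_{i\ge0:\;2^i\le\operatorname{diam}P}2^iN_i\Bigr).
\end{equation}
The sum has $O(\log\Delta)$ terms, and each is $O(W/\delta)$ by Claim~\ref{clm:cells}. Summing over the $O(\delta^{1-d})$ directions gives $w(G)=O(\eps^{-d/2}\log\Delta)\,W$. Every pair is a $u$-pair for some $u$, so Claim~\ref{clm:stretch} bounds the stretch.
\end{proof}

\section{A Linear Time Construction}\label{sec:fast}

As in \cite{LS20}, we work on a real RAM with the floor function and $\Theta(\log n)$-bit words, and we select the pairs with Chan's algorithm. The notation $O_\eps$ hides $\poly(1/\eps)$ factors.

\begin{theorem}[Chan \cite{Chan08}]\label{thm:chan}
For $n$ points in $\R^d$ of spread $n^{O(1)}$, a $(1+\eps)$-spanner without Steiner points can be computed in $O_\eps(n)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Compute such a spanner $H$. Its shortest edge is a closest pair, so we can scale $P$ as above; we also move one point to the origin. For each edge $pq$ of $H$, find $u$ such that $(p,q)$ is a $u$-pair. Take $m$ as in Section~\ref{sec:main}, and put $k=m-\lceil\log_2(1/\eps)\rceil$.

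If $k\le0$, add all of $\pi(p,q)$. Otherwise add its part from $p_k^+$ to $q_k^-$, together with the edges $p'p_k^+$ and $q_k^-q'$. Here $p',q'\in P$ are \emph{representatives} of the level-$k$ cells of $p$ and $q$. Each cell that is needed gets a single representative, chosen among the points that need it.

This lists $O_\eps(n)$ edges. Each value of $m$ is found in constant time by table lookup. Cells are named by $O(1)$ integers of size $\poly(n/\eps)$, so radix sort lets us choose representatives and remove duplicate edges in $O_\eps(n)$ time. Beyond edges of $G_u$, a nonempty level-$k$ cell receives at most two edges, of length $O(2^k)$. Hence \eqref{eq:weight} and the lightness bound still hold.

We prove stretch $1+C\eps$ for all $a,b\in P$ by induction on $|ab|$, where $C$ is a constant and $C\eps\le1$. Let $pq$ be an edge of a shortest $a$--$b$ path in $H$. If $k\le0$, Claim~\ref{clm:stretch} applies to it. Otherwise $|pp'|$, $|qq'|$ and the two new edges all have length $O(2^k)=O(\eps|pq|)$, which is less than $|ab|$. By induction, $pp'$ and $qq'$ have stretch at most $2$. In both cases $pq$ has stretch at most $1+c\eps$, with $c$ independent of $C$. So $ab$ has stretch at most $(1+c\eps)(1+\eps)$, and $C=2c+1$ suffices.
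\end{proof}

\section{Steiner Spanners in High Dimension}\label{sec:high}

For a cell $A$, let $\ell(A)$ be its side, and let $\blk(A)$ be the block of $3^d$ cells of the same level centered at $A$. Let $n_k(A)$ count the nonempty cells of side $2^{-k}\ell(A)$ inside $A$. The next lemma is in the spirit of the multiscale sums of Jones \cite{Jones90}, but it has an elementary proof.

\begin{lemma}\label{lm:count}
For each integer $k\ge0$ there are numbers $g_k(A)\ge0$, whose sum over all cells of all levels is $O(kW/\delta)$, such that every cell $A$ satisfies
\[
2^{-k}\ell(A)\,n_k(A)=O\bigl(\ell(A)+g_k(A)\bigr).
\]
\end{lemma}
\begin{proof}
View the $\mst$ as a union of segments. For a cell $R$, project $\mst\cap R$ to each of the $d$ coordinate axes, and let $f(R)$ be the sum of the measures of these projections. Then $f(R)\le d\,\ell(R)$, and $f(R)$ is at most the sum of $f$ over the children of $R$. So the sum $\Phi_i$ of $f$ over level $i$ is nonincreasing in $i$. Also $\Phi_i\le dW/\delta$, since each coordinate has total variation at most $W/\delta$ on the $\mst$.

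Let $f_k(A)$ be the sum of $f$ over the cells of side $2^{-k}\ell(A)$ inside $A$, and put
\[
g_k(A)=\sum_{A'\in\blk(A)}\bigl(f_k(A')-f(A')\bigr)\ \ge 0 .
\]
Then $\sum_Ag_k(A)=3^d\sum_i(\Phi_{i-k}-\Phi_i)\le3^dk\,dW/\delta$ by telescoping.

Let $R\subseteq A$ be a nonempty cell of side $\rho=2^{-k}\ell(A)$. We may assume that the $\mst$ leaves $\blk(R)$, since otherwise $n_k(A)\le3^d$ and we are done. Follow the $\mst$ from a point of $P\cap R$ until some coordinate has changed by $\rho$. This path stays in $\blk(R)$, so $\sum_{R'\in\blk(R)}f(R')\ge\rho$. Now sum over $R$. Each $R'$ occurs at most $3^d$ times and lies in a cell of $\blk(A)$, so
\[
\rho\,n_k(A)\le3^d\sum_{A'\in\blk(A)}f_k(A')\le3^d\bigl(3^dd\,\ell(A)+g_k(A)\bigr).\qedhere
\]
\end{proof}

The proofs of Claim~\ref{clm:cells} and Lemma~\ref{lm:count} also apply to ordinary dyadic cubes, with $\delta$ replaced by $1$. We use this form next. The split into a sparse and a dense case follows \cite{LS20}.

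\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $k=\lceil\log_2(1/\eps)\rceil$. Consider each power of two $L\in[8,16\Delta)$ and each nonempty ordinary cube $A$ of side $L$. Let $S_A$ contain one point of $P$ from each nonempty cube of side $2^{-k}L$ in $\blk(A)$, and let $\sigma=|S_A|$. Add the lighter of two graphs on $S_A$:
\begin{itemize}
\item the complete graph, of weight $O(\sigma^2L)$;
\item the graph of Section~\ref{sec:main}, which needs only that all distances are at least $8$. By \eqref{eq:weight} with $N_i\le\sigma$, its weight is $O(\eps^{-(d-1)/2}\sigma L)$.
\end{itemize}

Put $\gamma_A=\sum_{A'\in\blk(A)}g_k(A')$. By Lemma~\ref{lm:count}, $\sigma=O(1/\eps+\gamma_A/(\eps L))$. If $\gamma_A\le L$, the first graph weighs $O(\eps^{-2}L)$. Otherwise the second weighs $O(\eps^{-(d+1)/2}\gamma_A)$. There are $O(W/L)$ cubes $A$ for each of the $O(\log\Delta)$ values of $L$, and $\sum_A\gamma_A=O(kW)$. This gives the lightness bound.

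For the stretch, let $L/2<|pq|\le L$ and $p\in A$. Then $q$ lies in $\blk(A)$, so there are $p',q'\in S_A$ within distance $O(\eps|pq|)$ of $p$ and $q$. By induction on distance, as in Section~\ref{sec:fast}, $pp'$ and $qq'$ have stretch at most $2$. The graph on $S_A$ gives $p'q'$ stretch $1+O(\eps)$. Hence $pq$ has stretch $1+O(\eps)$.
\end{proof}

\section{Removing the Dependence on the Spread}\label{sec:opt}

This section proves Theorem~\ref{thm:opt}. We use one known result.

\begin{theorem}[\cite{DNS95,NS07,BLW19}]\label{thm:light}
Every finite set in $\R^d$ has a $2$-spanner without Steiner points whose lightness is bounded by a function of $d$.
\end{theorem}

Fix $u\in U$ and return to the coordinates and cells of Section~\ref{sec:prelim}. Let $\|\cdot\|$ be the Euclidean norm of the coordinate vector $(x_1,\dots,x_{d-1},t)$. Applying Theorem~\ref{thm:light} in this norm gives a $2$-spanner $H_u$ of $P$ with
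\begin{equation}\label{eq:Hu}
\sum_{e\in H_u}\|e\|=O(W/\delta).
\end{equation}
The graph $H_u$ only guides the construction; we do not add its edges.

The \emph{excess} of a segment is its length minus its height. It is never negative, and the excess of a polygonal path is the sum over its segments. A \emph{jump} is a segment of nonnegative height between two points of $P$, possibly equal. A \emph{route} in a graph is a polygonal path made of edges of the graph and jumps.

The first lemma adapts Solomon's tree \cite{Sol15} (see also \cite{FKT26}), in which edges tilt more as they get shorter. Allowing one jump lets us use a single point from each column of a cell.

\begin{lemma}\label{lm:funnel}
For each nonempty cell $A$ of side $r$ there are a point $s^+(A)\in A+ru$ and a graph $F^+(A)$ of weight $O\bigl(r\sum_{j\ge0}8^{-j}n_{2j}(A)\bigr)$ with the following property. Every $p\in P\cap A$ has a route to $s^+(A)$ of excess $O(\eps r)$ with a single jump, of height at most $r$. Symmetrically, there are $s^-(A)\in A-ru$ and $F^-(A)$ with such routes from $s^-(A)$ to every $p\in P\cap A$.
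\end{lemma}
\begin{proof}
Let $J$ be the least integer with $4^{-J}\le\delta$, and put $h_j=8^{-j}r$. For $0\le j\le J$, divide $A$ into \emph{columns of depth $j$} by cutting each of its $x$-sides into $4^j$ equal parts. At most $n_{2j}(A)$ of them meet $P$. For each such column $C$, let $z(C)$ be a highest point of $P\cap C$, and let $s(C)=z(C)+h_ju$. Add the edge $z(C)s(C)$, which has length $h_j$ and excess $0$. Set $s^+(A)=s(A)$.

Let $C'\subset C$ be columns of depths $j+1$ and $j$ that meet $P$. Call $C'$ \emph{linked} if $t(z(C))-t(z(C'))\le h_j$, and in that case add the edge $s(C')s(C)$. This edge has height between $7h_j/8$ and $2h_j$, and width at most $4^{-j}r$. By \eqref{eq:len}, its excess is $O(\eps2^{-j}r)$. Since $j<J$, we have $\eps<16^{-j}$, so its length is $O(h_j)$. A column has $O(1)$ subcolumns of the next depth, and the weight bound follows.

Let $A=C_0\supset\dots\supset C_J$ be the columns containing $p$. Let $k\ge0$ be maximal such that $C_1,\dots,C_k$ are all linked. Take the route
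\[
p,\ z(C_k),\ s(C_k),\ s(C_{k-1}),\ \dots,\ s(C_0).
\]
Its edges have total excess $O(\eps r)$. Its jump, from $p$ to $z(C_k)$, has height in $[0,r]$ and width at most $4^{-k}r$. If $k<J$, then $C_{k+1}$ is not linked, so the jump has height more than $h_k$ and excess $O(\eps r)$ by \eqref{eq:len}. If $k=J$, its excess is at most $\sqrt d\,\delta\,4^{-J}r=O(\eps r)$. For $F^-(A)$, use lowest points and $-u$.
\end{proof}

Say that a segment $ab$ of height $h$ is \emph{anchored} at an edge $e$ of $H_u$ if $h/2\le\|e\|\le6h$ and both $a$ and $b$ are within $\|\cdot\|$-distance $6h$ of an endpoint of $e$. The second lemma is a discrete form of the classical rising sun argument.

\begin{lemma}\label{lm:steps}
Every $u$-pair $(p,q)$ of height $T$ is joined by a polygonal path with vertices in $P$ such that (a) each segment has positive height, and width at most $12$ times its height, and (b) the segments that are not anchored have total height at most $T/2$.
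\end{lemma}
\begin{proof}
In this proof, lengths are measured in $\|\cdot\|$. Since $\|q-p\|\le\sqrt2\,T$, the graph $H_u$ has a $p$--$q$ path of length at most $3T$. Call a subpath with at least one edge \emph{rising} if its height $h$ and length $\lambda$ satisfy $h\ge\lambda/12$. The whole path is rising. Split it at vertices into as many rising pieces as possible, and replace each piece by the segment between its ends. Then (a) holds.

The pieces with $h\le\lambda/6$ have total height at most $T/2$. Consider any other piece, from $a$ to $b$. For a vertex $v$ on it, let $\phi(v)$ be $t(v-a)$ minus one twelfth of the length traveled from $a$ to $v$. Then $\phi(a)=0$ and $\phi(b)=h-\lambda/12>h/2$. No interior vertex has $0\le\phi(v)\le\phi(b)$, because it would split the piece into two rising pieces. So along some edge $e$, the function $\phi$ increases from at most $0$ to at least $\phi(b)$. Hence $h/2\le\|e\|\le\lambda<6h$, and $ab$ is anchored at $e$.
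\end{proof}

\subsection{Spanner construction}
Fix a path as in Lemma~\ref{lm:steps} for every $u$-pair. For each anchored segment $ab$ of height $h$ on these paths, let $r$ be the power of two in $(h/16,h/8]$. Let $A\ni a$ and $B\ni b$ be the cells of side $r$, and call them \emph{active}. Add $F^+(A)$, $F^-(B)$ and the \emph{bridge} $s^+(A)s^-(B)$. The bridge has height between $h-4r\ge h/2$ and $h$, and width at most $12h+2r$. So it has excess $O(\eps h)$ and length $O(r)$. Let $G^*$ be the union of everything added, over all $u\in U$.

\subsection{Bounding the stretch}
Let $(p,q)$ be a $u$-pair of height $T$. On its path, treat each unanchored segment as a jump. Replace each anchored segment by the two routes of Lemma~\ref{lm:funnel} and the bridge between them. The result is a route in $G^*$ of excess at most $c\eps T$, where $c$ depends only on $d$. Assume $c\eps\le1/8$.

An anchored segment of height $h$ contributes jumps of total height at most $2r\le h/4$. So all the jumps together have height at most $T/2+T/4$, and length at most $3T/4+c\eps T\le7T/8$. In particular, each jump is shorter than $|pq|$. By induction on distance, over all pairs and directions at once, we may assume that each jump has stretch at most $1+8c\eps$ in $G^*$. Then
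\[
d_{G^*}(p,q)\le T+c\eps T+8c\eps\cdot\tfrac78T\le(1+8c\eps)|pq| ,
\]
which completes the induction.

\subsection{Bounding the weight}
Fix $u$. The segments anchored at one edge $e$ give only $O(1)$ pairs $(A,B)$, since these cells have side $\Theta(\|e\|)$ and lie within $\|\cdot\|$-distance $O(\|e\|)$ of $e$. By \eqref{eq:Hu}, the bridges weigh $O(W/\delta)$, and $\sum_{A\text{ active}}\ell(A)=O(W/\delta)$. By Lemmas~\ref{lm:funnel} and~\ref{lm:count}, the graphs $F^\pm(A)$ weigh at most a constant times
\[
\sum_{j\ge0}2^{-j}\sum_{A\text{ active}}4^{-j}\ell(A)\,n_{2j}(A)
=O\Bigl(\sum_{j\ge0}2^{-j}(1+j)\,W/\delta\Bigr)=O(W/\delta).
\]
Summing over $U$ gives $w(G^*)=O(\eps^{-d/2})\,W$. This proves Theorem~\ref{thm:opt}.\qed

\end{document}
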